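\documentclass[aps,prl,reprint]{revtex4-1}
\usepackage{amsmath,amssymb,bm}
\begin{document}

\title{Depth dependence of NV coherence times under an interacting surface spin bath}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the depth dependence of the coherence times of nitrogen-vacancy (NV) centers under surface spins that relax, flip-flop incoherently and hop. For any positions, rates and $\pi$-pulse sequence, the many-spin coherence is reduced to one-spin equations, with a proved relative error set by the phase due to a single spin. The mean decay exponent is analytic in the depth $d$, so the critical depth is a crossover, for which we obtain a sharp upper bound. When the magnetization is conserved and diffuses, the Ramsey, spin echo and CPMG times all grow as $d^2$ on almost every disordered surface. For pinned, diffusing or freely hopping spins, the depth exponent $\alpha$ and stretch exponent $\beta$ of the mean decay obey the sharp inequality $|\alpha-\beta-2|\le1$. Two decay curves separated by one etching step then bracket the remaining depth within a factor of about two, without knowledge of the spin density or the rates.
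\end{abstract}

\maketitle

Shallow NV centers are used to detect spins outside diamond \cite{mamin} and to probe the noise of its surface \cite{myers,romach}. The smallest moment detectable at a distance $r$ scales as $\delta\mu\propto r^3/\sqrt{T_2}$. Moving a center toward the surface reduces both $r$ and $T_2$. One therefore needs to know how $T_2$ depends on the depth $d$, and how much depth is left while the diamond is being etched.

Wang et al.\ followed single centers while etching at about 1.1 nm/h. The coherence times fell rapidly in the last 22 nm, which they interpreted as a critical depth for the surface spin bath \cite{wang}. Myers et al.\ obtained about 25 nm from Gaussian noise with power $\propto d^{-4}$ and one correlation time \cite{myers}. Dwyer et al.\ found evidence that surface spins hop \cite{dwyer}. Nagura et al.\ computed crossover depths by cluster expansions, and needed hopping to reproduce the measured $T_2(d)$ \cite{nagura}. Most recently, Yu et al.\ described incoherent flip-flops by a kinetic network. They either sampled it numerically or replaced it by independent relaxation rates, which discards the return of transferred polarization \cite{yu}. Diffusing baths have also been studied in Gaussian continuum theories \cite{machado,candido}. However, to our knowledge, no treatment of an exchanging surface bath has a proved error bound. Moreover, the depth in Ref.~\cite{wang} was inferred only after a center had disappeared, while depth measurement by NMR needs a reference sample of known spin density \cite{pham}.

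In this work, we solve the kinetic network up to an explicit error that holds for all geometries and rates. We then bound the critical depth and derive the depth law of a single center under a disordered network. Finally, we prove an inequality between the depth and time dependence of the decay, which turns coherence monitoring into a depth measurement. The work is analytical, and no new measurements or simulations are reported.

We consider sites $\bm x_j$ on a flat surface, at first finitely many. Site $j$ is empty ($s_j=0$) with probability $1-p$, and holds a spin $s_j=\pm1$ with probability $p/2$ each, independently of the other sites. Sites $j$ and $l$ exchange their contents at a rate $w_{jl}=w_{lj}$, and $s_j$ changes sign at a rate $\gamma_j$. These rates are arbitrary. For $p=1$ this is the kinetic network of Ref.~\cite{yu} without coherent clusters. For $p<1$ it also describes hopping with exclusion.

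The NV frequency is shifted by $\sum_jA_js_j$, where
\begin{equation}
A_j=\frac J2\,\frac{3(\bm e\cdot\hat{\bm r}_j)^2-1}{r_j^3},\qquad \bm r_j=(\bm x_j,d).
\end{equation}
Here $\bm e$ is the NV axis and $J=2\pi\times52$ MHz\,nm$^3$. A sequence of ideal $\pi$ pulses of length $T$ is described by $y(t)=\pm1$. The surface factor of the coherence is
\[
W=\langle e^{i\varphi(T)}\rangle,\qquad \varphi(t)=\int_0^t y\sum_jA_js_j\,dt'.
\]
It multiplies an independent bulk factor, which can be measured while the center is still deep.

We generate the exchanges and flips by independent Poisson clocks. These events permute the contents of the sites and change their signs. Let $\Phi_j(t)$ be the phase collected during $[t,T]$ by a spin that is at $j$ with sign $+1$ at time $t$. Let $\Psi_j(t)$ be the phase that the same spin collected during $[0,t]$. The $\Psi$'s are independent of the $\Phi$'s at the same $t$, since they involve different events. The averages $z_j(t)=\langle e^{i\Phi_j(t)}\rangle$ obey the one-spin equations
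\begin{equation}
-\dot z_j=\sum_lw_{jl}(z_l-z_j)+\gamma_j(z_j^*-z_j)+iyA_jz_j,
\label{z}
\end{equation}
with $z_j(T)=1$. With $\ell_j=p[1-\mathrm{Re}\,z_j(0)]$, we define
\[
P=\prod_j(1-\ell_j),\quad \Lambda=\sum_j\ell_j,\quad \chi=\frac p2\sum_j\langle\Phi_j(0)^2\rangle .
\]
Since $\varphi(T)=\sum_js_j(0)\Phi_j(0)$, the exponent $\chi$ equals $\langle\varphi(T)^2\rangle/2$.

The size of a single-spin phase is measured by
\[
\epsilon=\sup_{t,j,l,\pm}\big\langle[\Psi_j(t)\pm\Phi_l(t)]^2\big\rangle .
\]
It satisfies
\begin{equation}
\epsilon\le A_{\max}^2\min(T^2,\,T/\gamma_{\min}),\qquad A_{\max}\le J/d^3 .
\label{eps}
\end{equation}
The bound with $T^2$ is immediate. For the other, split off a flip rate $\gamma_{\min}$ from every site. These flips act on any path independently of all other events, and multiply its two-time correlation by $e^{-2\gamma_{\min}|t-t'|}$.

\textit{Result 1.} For all positions, rates and pulse sequences,
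\begin{equation}
|W-P|\le\eta e^{\eta}\,(1-e^{-\Lambda}),\qquad \eta=p\min(1,3\epsilon).
\label{prod}
\end{equation}
If $\epsilon\le1/6$, then also
\begin{equation}
|W-e^{-\chi}|\le4\epsilon\,(1-e^{-\chi}).
\label{gauss}
\end{equation}

Both bounds are relative to the loss of coherence, and neither requires slow exchange. For $p\ll1$, Eq.~(\ref{prod}) is accurate at every depth, even with strongly coupled spins.

To prove Eq.~(\ref{prod}), put $f_j(s)=1,\ z_j,\ z_j^*$ for $s=0,\ 1,\ -1$, and
\[
G(t)=\Big\langle e^{i\varphi(t)}\prod_jf_j(s_j(t))\Big\rangle .
\]
Then $G(0)=P$ and $G(T)=W$. In $\dot G$, the flip and field terms cancel against those of Eq.~(\ref{z}). Each pair $j<l$ leaves $w_{jl}$ times
\begin{align*}
&f_j(s_l)f_l(s_j)-f_j(s_j)f_l(s_l)\\
&-[f_l(s_j)-f_j(s_j)]f_l(s_l)-f_j(s_j)[f_j(s_l)-f_l(s_l)]\\
&\qquad=-[f_j(s_j)-f_l(s_j)]\,[f_j(s_l)-f_l(s_l)],
\end{align*}
multiplied by the remaining factors. This algebraic step is the one used to compare exclusion processes with independent walks \cite{liggett}.

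Given the events up to $t$, the $s_j(t)$ are still independent with their initial law, and $\varphi(t)=\sum_js_j(t)\Psi_j(t)$. Averaging over them gives the exact identity
\begin{align}
W-P=-p^2\!\int_0^T\!dt\sum_{j<l}w_{jl}\Big\langle R_{jl}(\Psi_j)R_{jl}(\Psi_l)\nonumber\\
\times\prod_{m\ne j,l}\big[1-p+p\,\mathrm{Re}(z_me^{i\Psi_m})\big]\Big\rangle,
\label{id}
\end{align}
where $R_{jl}(\Psi)=\mathrm{Re}[(z_j-z_l)e^{i\Psi}]$.

Let $q_j=1-|z_j|^2$. This is the variance of $e^{i\Phi_j}$, which is at most the variance of $\Phi_j$. Hence $q_j\le q_*\equiv\min(1,\epsilon)$. Each bracket in Eq.~(\ref{id}) has modulus at most $1-p+p|z_m|\le e^{-pq_m/2}$. Their product is thus at most $e^{pq_*}U(t)$, where
\[
U=\exp\Big(-\frac p2\sum_mq_m\Big).
\]
We have $U(T)=1$, and $U(0)\ge e^{-\Lambda}$ because $q_m/2\le1-\mathrm{Re}\,z_m$.

Equation~(\ref{z}) gives
\begin{align}
-\dot q_j&=\sum_lw_{jl}(q_l-q_j)+b_j,\label{q}\\
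b_j&=\sum_lw_{jl}|z_l-z_j|^2+\gamma_j|z_j^*-z_j|^2 .\nonumber
\end{align}
Summing over $j$ yields $\dot U=\frac p2U\sum_jb_j\ge0$, so
\begin{equation}
I_1\equiv p\int_0^TU\sum_{j<l}w_{jl}|z_j-z_l|^2dt\le1-U(0).
\label{I1}
\end{equation}
Multiplying Eq.~(\ref{q}) by $q_j$ and summing yields
\[
\sum_{j<l}w_{jl}(q_j-q_l)^2=\sum_jq_jb_j+\frac12\frac d{dt}\sum_jq_j^2 .
\]
We multiply by $pU$ and integrate. The last term contributes a nonpositive amount, by integration by parts with $q_j(T)=0$ and $\dot U\ge0$. Hence
\begin{equation}
I_2\equiv p\int_0^TU\sum_{j<l}w_{jl}(q_j-q_l)^2dt\le2q_*[1-U(0)].
\label{I2}
\end{equation}

We now bound $R_{jl}$ in two ways. First, $|R_{jl}|\le|z_j-z_l|$, so Eqs.~(\ref{id}) and (\ref{I1}) give $|W-P|\le pe^{pq_*}[1-U(0)]$. Second,
\[
R_{jl}(\Psi)=\frac{q_l-q_j}2+\mathrm{Re}\Big[(z_j-z_l)\Big(e^{i\Psi}-\frac{z_j^*+z_l^*}2\Big)\Big].
\]
For any sites $m,l$ we have $|e^{i\Psi_m}-z_l^*|=|1-z_le^{i\Psi_m}|$. By Jensen's inequality, its mean square is at most $\langle(\Psi_m+\Phi_l)^2\rangle\le\epsilon$. The root mean square of $R_{jl}(\Psi_m)$ is therefore at most $\sqrt\epsilon\,|z_j-z_l|+|q_j-q_l|/2$. The Cauchy--Schwarz and Minkowski inequalities give
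\begin{align}
|W-P|&\le pe^{pq_*}\big(\sqrt{\epsilon I_1}+\tfrac12\sqrt{I_2}\big)^2\nonumber\\
&\le(1+2^{-1/2})^2\,p\epsilon\,e^{pq_*}(1-e^{-\Lambda}).
\label{fine}
\end{align}
Since $(1+2^{-1/2})^2<2.915$ and $pq_*\le\eta$, the two bounds prove Eq.~(\ref{prod}).

For Eq.~(\ref{gauss}) we need a fourth moment. Let $M$ be the martingale given by the conditional mean of $\Phi_j(0)$ at time $t$. When the spin is at $l$, $M=\Psi_l+\langle\Phi_l\rangle$ up to an overall sign. An exchange with $m$ turns it into $M'=\Psi_l+\langle\Phi_m\rangle$, and a flip turns it into $M'=\Psi_l-\langle\Phi_l\rangle$. In both cases $(M'-M)^2$ is not random, and $\langle M^2\rangle,\langle M'^2\rangle\le\epsilon$.

Each possible jump raises the second moment at its rate times $(M'-M)^2$. It raises the fourth moment at its rate times
\[
M'^4-M^4-4M^3(M'-M)\le(M'-M)^2(4M^2+2M'^2).
\]
The sum over starting sites $j$ equals the sum over current sites $l$, and initially $M^4\le\epsilon M^2$. Integrating over time gives
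\[
\sum_j\langle\Phi_j(0)^4\rangle\le6\epsilon\sum_j\langle\Phi_j(0)^2\rangle .
\]
From $x^2/2-x^4/24\le1-\cos x\le x^2/2$ we obtain $(1-\epsilon/2)\chi\le\Lambda\le\chi$, and so
\[
0\le e^{-\Lambda}-e^{-\chi}\le\frac{\epsilon}{2-\epsilon}\,\Lambda e^{-\Lambda}.
\]
Also $\ell_j\le\epsilon/2$. Replacing the factors of $P$ by $e^{-\ell_j}$ one at a time gives
\[
0\le e^{-\Lambda}-P\le\sum_j\frac{\ell_j^2}2e^{\ell_j-\Lambda}\le\frac\epsilon4e^{\epsilon/2}\Lambda e^{-\Lambda}.
\]
Now $\Lambda e^{-\Lambda}\le1-e^{-\Lambda}\le1-e^{-\chi}$. For $\epsilon\le1/6$, these two estimates give $|P-e^{-\chi}|\le\frac6{11}\epsilon(1-e^{-\chi})$. Adding Eq.~(\ref{fine}) proves Eq.~(\ref{gauss}), because $2.915\,e^{1/6}+6/11<4$.

The order in $\epsilon$ cannot be improved. Take a Ramsey measurement with $p=1$ and two exchanging sites with couplings $\pm A$. Then $W-P$ is the variance of $\cos\Phi_1(0)$. At fixed $w_{12}T$ and small $A$ this is of order $(AT)^4$, as is the right side of Eq.~(\ref{prod}).

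Equation~(\ref{gauss}) extends to an infinite surface, with $\epsilon$ replaced by its bound (\ref{eps}). We require only that $\sum_j|A_j|<\infty$ and that a spin make finitely many jumps in a finite time. Each $s_j(t)$, traced back through the events, then agrees with its value in a large enough finite patch. Thus $W$ and $\chi$ are limits of their finite-patch values, by dominated convergence.

We next consider the dependence on depth. Define the nonnegative symmetric operator $(Hv)_j=2\gamma_jv_j+\sum_lw_{jl}(v_j-v_l)$. The correlation $\langle s_j(t)s_l(t')\rangle$ equals $p(e^{-H|t-t'|})_{jl}$, so
\begin{align}
\chi&=\frac p2\sum_{j,l}A_j[F(H;T)]_{jl}A_l,\label{spec}\\
F(\lambda;T)&=\int_0^T\!\!\int_0^Ty(t)y(t')e^{-\lambda|t-t'|}dt\,dt'.\nonumber
\end{align}
We vary $T$ at a fixed pulse pattern, $y(t)=Y(t/T)$. For $\lambda>0$ the usual filter representation \cite{cywinski} reads
\[
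F=T^2\int\frac{d\omega}\pi\,|\hat Y(\omega)|^2\frac{\lambda T}{(\lambda T)^2+\omega^2}.
\]
Differentiating under the integral shows that, for every pattern,
\begin{equation}
\psi\equiv\frac{\partial\ln F}{\partial\ln\lambda}\in[-1,1],\qquad \frac{\partial\ln F}{\partial\ln T}=2+\psi .
\label{psi}
\end{equation}
For $\lambda=0$ we have $F\propto T^2$ and set $\psi=0$. In particular, $\chi$ is nondecreasing in $T$.

Let the surface be statistically homogeneous, with $n$ spins per unit area. A bar denotes the average over surfaces. The in-plane Fourier transform of the coupling satisfies
\[
|\hat A(\bm k)|^2=\pi^2J^2k^2g\,e^{-2kd},\qquad g=[e_z^2+(\bm e\cdot\hat{\bm k})^2]^2 .
\]
The angular mean $g_0$ of $g$ is $1/2$ for a (100) surface, and $1$ when $\bm e$ is normal to the surface.

\textit{Result 2.} For any dynamics of the above kind, $\bar\chi$ is analytic, nonincreasing and log-convex in $d>0$. With $F_{\max}=\sup_\lambda F(\lambda;T)$,
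\begin{equation}
1-\bar W\le\bar\chi\le\frac{3\pi g_0nJ^2F_{\max}}{32\,d^4}.
\label{crit}
\end{equation}
The last bound is sharp.

Indeed, let $\bm X_t$ and $\xi_t$ be the displacement and sign of a typical spin. Averaging over its starting point and using Parseval's identity gives
\begin{align}
\bar\chi&=\frac{nJ^2}8\int d^2k\,k^2g\,e^{-2kd}S(\bm k,T),\label{lap}\\
S&=\overline{\Big\langle\Big|\int_0^Ty\,\xi_t\,e^{i\bm k\cdot\bm X_t}dt\Big|^2\Big\rangle}\in[0,T^2].\nonumber
\end{align}
The factor $e^{-2kd}$ is the familiar momentum filter of a near-surface probe \cite{machado}. Since $S$ does not depend on $d$, $\bar\chi$ is the Laplace transform of a positive measure. This gives the first claims. Next, $1-\cos\varphi\le\varphi^2/2$ gives $1-W\le\chi$. Equation~(\ref{spec}) gives $\chi\le\frac12F_{\max}\,p\sum_jA_j^2$, and the mean of $p\sum_jA_j^2$ is $3\pi g_0nJ^2/(16d^4)$. Equality holds for pinned spins whose rate $2\gamma$ maximizes $F$.

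The mean exponent therefore has no onset or kink at any depth. We define the critical depth $d_c$ as the crossover at which $\bar\chi=1$ at the bulk coherence time. For the spin echo,
\[
F=2\lambda^{-2}(\lambda T-3+4e^{-\lambda T/2}-e^{-\lambda T}),
\]
and $F_{\max}\approx0.19\,T^2$. For the (100) surface and the bulk time of 194 $\mu$s in Ref.~\cite{wang}, Eq.~(\ref{crit}) gives
\[
d_c\lesssim103\ \mathrm{nm}\times(n\cdot\mathrm{nm}^2)^{1/4}.
\]
If the observed 22 nm is identified with $d_c$ and attributed to such spins, it requires $n\gtrsim2\times10^{-3}$ nm$^{-2}$, whatever their rates.

Below a (100) surface, $A_{\max}\le J/(2d^3)$. When fast uniform flips dominate, Eq.~(\ref{eps}) then gives $\epsilon\lesssim1.7\bar\chi/(nd^2)$. For $n=0.04$ nm$^{-2}$ and $d=22$ nm, this is $0.09\bar\chi$. The Gaussian form is thus guaranteed to about 10\% of the loss at $\bar\chi=0.3$.

We now turn to a single center under one fixed disordered network, and use a theorem of Faggionato \cite{faggionato}. Suppose that the sites and rates are stationary and ergodic, with site density $\rho$, and that the network is connected. Suppose also that $\sum_lw_{jl}$ and $\sum_lw_{jl}|\bm x_j-\bm x_l|^2$ have finite means per site. (The full hypotheses are (A1)--(A9) of that paper.) Let $H_0$ be $H$ without flips. Then, for almost every surface, spins make finitely many jumps in a finite time, and as $d\to\infty$,
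\begin{align}
\frac1{d^2}\sum_{j,l}a(\bm x_j/d)\,(e^{-d^2tH_0})_{jl}\,&c(\bm x_l/d)\nonumber\\
&\to\rho\int a\,e^{t\nabla\cdot D\nabla}c\;d^2x .
\label{hom}
\end{align}
Here $t\ge0$, $a$ and $c$ are continuous with compact support, and $D$ is a nonrandom diffusion matrix. On a randomly diluted lattice, dipolar flip-flop rates $\propto r^{-6}$ satisfy the moment conditions.

\textit{Result 3.} Assume these hypotheses and that $D$ is positive definite. Let the flip rate be uniform, with $\tilde\Gamma=2\gamma d^2\ge0$ held fixed. For almost every surface and each pulse pattern, $W\to e^{-\chi_\infty(u)}$ at $T=d^2u$ as $d\to\infty$, where
\begin{equation}
\chi_\infty(u)=\frac{nJ^2}8\int d^2k\,k^2g\,e^{-2k}F(\tilde\Gamma+\bm k\cdot D\bm k;u).
\label{deep}
\end{equation}
The time $T_2$ at which $W$ first reaches $1/e$ satisfies $T_2/d^2\to u_2$, where $\chi_\infty(u_2)=1$.

For the proof, write $A_j=d^{-3}a(\bm x_j/d)$, where $a$ is continuous and $O(|\bm x|^{-3})$. By the ergodic theorem, the number of sites within a radius $r\ge1$ is at most $Cr^2$. Hence the part of $d^{-2}\sum_ja(\bm x_j/d)^2$ with $|\bm x_j|>Rd$ is $O(R^{-4})$, uniformly in large $d$. Both semigroups in Eq.~(\ref{hom}) are $L^2$ contractions, so that limit also holds for $c=a$ with this profile.

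Inserting it in Eq.~(\ref{spec}), with $n=p\rho$, gives $\chi\to\chi_\infty$ by dominated convergence. The convergence is uniform on bounded intervals of $u$, since $\chi$ is monotone and $\chi_\infty$ is continuous. Equation~(\ref{eps}) gives $\epsilon\le J^2u^2/d^2\to0$, so Eq.~(\ref{gauss}) transfers the limit to $W$. By Eq.~(\ref{psi}), $\chi_\infty$ increases strictly from $0$ to $\infty$, which gives the limit of $T_2/d^2$.

Without flips, the Ramsey, echo and CPMG times therefore all grow as $d^2$. The gain from $N$ pulses, $T_{2,\mathrm{CPMG}}/T_{2,\mathrm{echo}}$, tends to a constant independent of depth. For isotropic $D$, the limits $F\simeq2T/\lambda$ and $F\simeq\lambda T^3/(6N^2)$ give, for fast and slow diffusion respectively,
\[
T_2\simeq\frac{8D}{\pi g_0nJ^2}\,d^2,\qquad T_2\simeq\Big(\frac{64N^2}{5\pi g_0nJ^2D}\Big)^{1/3}d^2 .
\]
Diffusive scaling of this kind is known in Gaussian continuum theory \cite{machado}. Result 3 establishes it for the exact coherence of a single center in the microscopic model.

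For depth control, we need a statement that does not involve the unknown rates. We call a bath unconfined if $S(\bm k,T)$ is a positive mixture of terms $F(\lambda(\bm k);T)$, each of which satisfies
\begin{equation}
\zeta\equiv\partial\ln\lambda/\partial\ln k\in[0,2]
\label{zeta}
\end{equation}
along every direction of $\bm k$. This class contains pinned spins with any distribution of flip rates, for which $\zeta=0$. It contains $\lambda=\Gamma+\bm k\cdot D\bm k$, and hence the deep limit of every network in Result 3.

It also contains dilute spins that hop freely in the plane with any kernel that is a mixture of Gaussians, such as $e^{-r/r_0}$ or $(r^2+r_0^2)^{-3}$. In that case $\lambda-\Gamma$ is a positive mixture of terms $1-e^{-vk^2}$, and Eq.~(\ref{zeta}) follows from $xe^{-x}\le1-e^{-x}$. Any combination of such independent species is again unconfined.

\textit{Result 4.} For an unconfined bath with $\bar\chi>0$ and any pulse pattern, define $\alpha=-\partial\ln\bar\chi/\partial\ln d$ and $\beta=\partial\ln\bar\chi/\partial\ln T$. At every depth and time,
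\begin{equation}
1\le\beta\le3,\qquad \beta+1\le\alpha\le\beta+3 .
\label{ab}
\end{equation}
For the spin echo and for CPMG, no smaller closed region is valid.

To see this, substitute $\bm k=\bm\kappa/d$ in Eq.~(\ref{lap}). The depth then enters only through a prefactor $d^{-4}$ and through $\lambda(\bm\kappa/d)$. The logarithmic derivatives of the integrand are bounded, so we may differentiate under the integral. This gives
\[
\alpha=4+[\psi\zeta]_{\rm av},\qquad \beta=2+[\psi]_{\rm av},
\]
where both averages use the same positive integrand as weight. Thus $\alpha-\beta-2=[\psi(\zeta-1)]_{\rm av}$, and Eqs.~(\ref{psi}) and (\ref{zeta}) give Eq.~(\ref{ab}).

For echo and CPMG, $\psi\to1$ as $\lambda T\to0$ and $\psi\to-1$ as $\lambda T\to\infty$. Slow and fast pinned spins therefore approach $(\beta,\alpha)=(3,4)$ and $(1,4)$. Slow and fast diffusion approach $(3,6)$ and $(1,2)$. These are the four corners of the region, and mixtures approach every point between them.

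With $T_2$ defined by $\bar\chi=1$, we obtain
\begin{equation}
\frac43\le1+\frac1\beta\le\frac{d\ln T_2}{d\ln d}=\frac\alpha\beta\le1+\frac3\beta\le4 .
\label{nu}
\end{equation}
The extreme values are those that follow from the $d^{-4}$ law for slow and fast independent fluctuators \cite{myers,yu}. Equation~(\ref{nu}) shows that no unconfined transport goes beyond them.

The upper limit 4 survives the addition of a depth-independent bulk exponent that increases with $T$. Starting at 22 nm, for example, at least 3.5 nm must be removed to halve $T_2$. For a target at height $h$ above the surface, $\delta\mu\propto(d+h)^3/\sqrt{T_2}$ then increases with depth for $d>2h$. If the surface dominates, it decreases for $d<2h/7$. These conclusions apply where $\epsilon$ is small.

Result 4 also measures the depth. Let $\chi_1(T)$ and $\chi_2(T)$ be the mean surface exponents before and after removing a thickness $\Delta$. We assume that etching leaves the statistics of the surface unchanged. Let $d$ be the remaining depth and $\sigma=1+\Delta/d$. When depth and time are scaled by the same factor, $\ln\bar\chi$ changes at the logarithmic rate $\beta-\alpha\in[-3,-1]$. Integrating gives, for every $T$,
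\[
\sigma\chi_1(\sigma T)\le\chi_2(T)\le\sigma^3\chi_1(\sigma T).
\]
Both outer expressions increase with $\sigma$. Let $\sigma_+$ and $\sigma_-$ be the values at which the left and the right inequality become equalities. They are read from the two curves, and
\begin{equation}
\frac\Delta{\sigma_+-1}\le d\le\frac\Delta{\sigma_--1}.
\label{bracket}
\end{equation}

Since $\beta\ge1$, the function $\sigma\chi_1(\sigma T)$ grows at least as fast as $\sigma^2$. Hence $\sigma_+\le\sigma_-^2$, and the two bounds differ by a factor of at most $1+\sigma_-\le2+\Delta/d$. For the same reason, a small relative error in each curve shifts $\ln\sigma_\pm$ by at most about that amount. As an illustration, exponential decays whose $T_2$ falls by a factor 1.5 in a 2.2 nm step would place the center between 9.8 and 20.6 nm.

Further etching by less than the lower bound cannot reach the center. Using several values of $T$ narrows the bracket. For echo decays under pinned spins with one flip rate, or under pure diffusion, the short-time and long-time limits lie on opposite edges of Eq.~(\ref{ab}). Ideal data then determine $d$ exactly, without our knowing which of the two mechanisms is present.

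Equation~(\ref{bracket}) concerns the mean exponent. It applies to one center when $\epsilon$ is small and the bath averages itself, either at large depth (Result 3) or by hopping between shots \cite{dwyer}. Confined motion is outside Result 4. For example, isolated pairs much smaller than $d$ give an echo with $\alpha=6$ at any $\beta$. They violate the upper bound on $d$, although not the lower bound that protects the center. Throughout, the rates are taken to be independent of the NV state. Coherent bath clusters \cite{yu}, electric noise and charge-state instability are not included.

In summary, we reduced the coherence of an NV center under an arbitrary kinetic network of surface spins to one-spin equations, with a relative error bound whose order in $\epsilon$ is optimal. In this model the critical depth is a smooth crossover, bounded by the spin density and the bulk coherence time. Conserved, diffusing magnetization gives $T_2\propto d^2$ on almost every surface. For unconfined baths, the shape of the decay limits its depth dependence through $|\alpha-\beta-2|\le1$. The decay curves recorded during slow etching can therefore bound the remaining depth before the center is lost.

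\end{document}
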